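# A short inductive proof of the presentations of the partition monoid and its singular ideal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of East's presentation of the singular ideal of the partition monoid $\mathcal P_n$, and deduce the usual presentation of $\mathcal P_n$. By comparing the first and last letters of two words, we reduce the problem to one corner $e_nMe_n$ of the presented semigroup $M$. That corner is handled by induction on $n$. No normal forms are needed, and the only theorem quoted is Moore's presentation of the symmetric group.

## 1. Introduction

### The theorems

The *partition monoid* $\mathcal P_n$ consists of the set partitions of $\{1,\dots,n\}\cup\{1',\dots,n'\}$, drawn on an upper and a lower row. To form $\alpha\beta$, identify the lower row of $\alpha$ with the upper row of $\beta$, merge blocks that share a point, and delete the middle row.

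Permutations act on the right, and $\pi\in\mathcal S_n$ is identified with the partition whose blocks are $\{i,(i\pi)'\}$. Then $\mathcal S_n$ is the group of units, and $\mathcal P_n\setminus\mathcal S_n$ is the *singular ideal*.

Let $\bar e_i$ be obtained from the identity by splitting $\{i,i'\}$ into two singletons. For $i\ne j$, let $\bar t_{ij}$ be obtained from the identity by merging $\{i,i'\}$ and $\{j,j'\}$.

Let $M_n$ be the semigroup with generators $e_i$ and $t_{ij}=t_{ji}$ (where $1\le i,j\le n$ and $i\ne j$) and the following relations.

$$
\begin{aligned}
&\text{(R1)}&& e_i^2=e_i\\
&\text{(R2)}&& e_ie_j=e_je_i\\
&\text{(R3)}&& t_{ij}^2=t_{ij}\\
&\text{(R4)}&& t_{ij}t_{kl}=t_{kl}t_{ij}\\
&\text{(R5)}&& t_{ij}t_{jk}=t_{jk}t_{ki} && i,j,k\text{ distinct}\\
&\text{(R6)}&& t_{ij}e_k=e_kt_{ij} && k\notin\{i,j\}\\
&\text{(R7)}&& t_{ij}e_kt_{ij}=t_{ij} && k\in\{i,j\}\\
&\text{(R8)}&& e_kt_{ij}e_k=e_k && k\in\{i,j\}\\
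&\text{(R9)}&& e_kt_{ki}e_it_{ij}e_jt_{jk}e_k=e_kt_{kj}e_jt_{ji}e_it_{ik}e_k && i,j,k\text{ distinct}\\
&\text{(R10)}&& e_kt_{ki}e_it_{ij}e_jt_{jl}e_lt_{lk}e_k=e_kt_{kl}e_lt_{li}e_it_{ij}e_jt_{jk}e_k && i,j,k,l\text{ distinct}
\end{aligned}
$$

**Theorem A.** *For $n\ge1$, the assignment $e_i\mapsto\bar e_i$, $t_{ij}\mapsto\bar t_{ij}$ defines an isomorphism $\phi_n:M_n\to\mathcal P_n\setminus\mathcal S_n$.*

For $n\ge 2$, let $N_n$ be the monoid with generators $s_1,\dots,s_{n-1},e,t$ and the following relations. A relation is omitted if it mentions a generator that does not exist.

$$
\begin{aligned}
&\text{(R11)}&& s_i^2=1\\
&\text{(R12)}&& s_is_j=s_js_i && |i-j|>1\\
&\text{(R13)}&& s_is_js_i=s_js_is_j && |i-j|=1\\
&\text{(R14)}&& e^2=e=ete\\
&\text{(R15)}&& t^2=t=tet=ts_1=s_1t\\
&\text{(R16)}&& es_i=s_ie && i\ge2\\
&\text{(R17)}&& ts_i=s_it && i\ge3\\
&\text{(R18)}&& s_1es_1e=es_1es_1=es_1e\\
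&\text{(R19)}&& ts_2ts_2=s_2ts_2t\\
&\text{(R20)}&& t(s_2s_3s_1s_2)t(s_2s_3s_1s_2)=(s_2s_3s_1s_2)t(s_2s_3s_1s_2)t\\
&\text{(R21)}&& t(s_2s_1es_1s_2)=(s_2s_1es_1s_2)t
\end{aligned}
$$

**Theorem B.** *For $n\ge2$, the assignment $s_i\mapsto(i\ \,i{+}1)$, $e\mapsto\bar e_1$, $t\mapsto\bar t_{12}$ defines an isomorphism $\Phi:N_n\to\mathcal P_n$.*

We quote one result.

**Moore's theorem [9].** *The monoid with generators $s_1,\dots,s_{n-1}$ and relations (R11)–(R13) is isomorphic to $\mathcal S_n$, via $s_i\mapsto(i\ \,i{+}1)$.*

### Previous proofs

A presentation of $\mathcal P_n$ was stated by Halverson and Ram [6]; see also Kosuda [7] for the partition algebra. East proved Theorem B in [1, Theorem 32] and Theorem A in [2, Theorem 46].

To my knowledge, the simplest previous proof of the two theorems is East's later one [4]. Besides Moore's theorem, it imports two presentations. One is for the singular part of the symmetric inverse monoid, and is the main result of the 22-page paper [3]. The other is FitzGerald's presentation of the semilattice of equivalence relations [5]. The proof verifies the seven families of relations from [3] inside $M_n$, and then brings every word to a normal form in four stages.

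### What is new

The theorems are East's, and the contribution here is the proof of injectivity in Theorem A. It uses neither [3] nor [5], does not reprove them, and constructs no normal form. It has two steps.

1. If two words represent the same partition, then their first letters commute, and so do their last letters. This reduces injectivity on $M_n$ to injectivity on $e_nM_ne_n$ (Lemma 4).
2. The corner $e_nM_ne_n$ is the union of an image of $\mathcal S_{n-1}$ and an image of $M_{n-1}$, so induction applies. Relations (R9) and (R10) are needed only once, where they become the familiar relations between transpositions.

Some ingredients are known, and are proved again below. The elements $z_{ij}$ and their elementary identities, the factorisation used for surjectivity, and the plan of deducing Theorem B from Theorem A all come from [4]. The identification of $\bar e_n\mathcal P_n\bar e_n$ with $\mathcal P_{n-1}$ is standard in the theory of partition algebras [8]. Lemma 5 is in the spirit of Reidemeister–Schreier rewriting; compare [10].

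## 2. Preliminaries

A generator *avoids* $i$ if $i$ is not one of its subscripts. For a generator $x$ and a permutation $\pi$, let $x^\pi$ be the generator obtained by applying $\pi$ to the subscripts of $x$. Put

$$z_{ij}=e_it_{ij}e_j\quad(i\ne j),\qquad z_{ii}=e_i,$$

and read $(i\,i)$ as the identity permutation. We use $e_iz_{ij}=z_{ij}=z_{ij}e_j$ without comment. Given (R1), relations (R9) and (R10) say that

$$z_{ki}z_{ij}z_{jk}=z_{kj}z_{ji}z_{ik},\qquad z_{ki}z_{ij}z_{jl}z_{lk}=z_{kl}z_{li}z_{ij}z_{jk}.$$

**Lemma 1.** *In $M_n$, for all $i,j$,*

$$z_{ij}z_{ji}=e_i,\tag{1}$$

$$e_jz_{ij}=e_ie_j=z_{ij}e_i,\tag{2}$$

$$z_{ij}\,x=x^{(i\,j)}z_{ij}\quad\text{for every generator $x$ avoiding $j$.}\tag{3}$$

*Proof.* For $i=j$, use (R1), (R2) and (R6). Let $i\ne j$. By (R1), (R7) and (R8),

$$z_{ij}z_{ji}=e_it_{ij}e_jt_{ij}e_i=e_it_{ij}e_i=e_i.$$

By (R2) and (R8), we have $e_jz_{ij}=e_ie_jt_{ij}e_j=e_ie_j$ and $z_{ij}e_i=e_it_{ij}e_ie_j=e_ie_j$.

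In (3), if $x$ also avoids $i$, then it commutes with each factor of $z_{ij}$. The case $x=e_i$ is (2). If $x=t_{ik}$, then (R4)–(R6) give

$$z_{ij}t_{ik}=e_it_{ij}t_{ik}e_j=e_it_{jk}t_{ij}e_j=t_{jk}z_{ij}.\qquad\square$$

The next lemma will be applied in three monoids: $\mathcal P_n$, $e_nM_ne_n$ and $N_n$. An *$m$-system* in a monoid $Q$ consists of a monoid homomorphism $\mathcal S_m\to Q$, which we suppress from the notation, and elements $e_i$, $t_{ij}=t_{ji}$ of $Q$, with subscripts in $\{1,\dots,m\}$, that satisfy (R1)–(R8) and

$$x\pi=\pi x^\pi,\qquad z_{ij}=e_i\,(i\,j).\tag{S}$$

Here $x$ is any $e_i$ or $t_{ij}$, and $\pi\in\mathcal S_m$.

**Lemma 2.** *An $m$-system in $Q$ satisfies (R9) and (R10), and so defines a homomorphism $M_m\to Q$. Its image $J$ is closed under multiplication by permutations on either side. Hence the union of the images of $\mathcal S_m$ and $M_m$ is a submonoid of $Q$.*

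*Proof.* By (S), $z_{ij}z_{jk}=z_{ij}e_j(j\,k)=z_{ij}(j\,k)$. So for distinct $i,j,k$,

$$z_{ki}z_{ij}z_{jk}=e_k(k\,i)(i\,j)(j\,k)=e_k(i\,j).\tag{4}$$

This is symmetric in $i$ and $j$, which proves (R9). Likewise the two sides of (R10) equal $e_k(k\,i)(i\,j)(j\,l)(l\,k)$ and $e_k(k\,l)(l\,i)(i\,j)(j\,k)$. Both permutations are the cycle $i\mapsto l\mapsto j\mapsto i$.

Let $\pi$ be a transposition. By (S) and (4), $e_k\pi\in J$ for every $k$. By (R7) and (S), also $t_{kl}\pi=t_{kl}(e_k\pi)t_{kl}^\pi\in J$. Thus $J\pi\subseteq J$, and $\pi J=J\pi$ by (S). Since transpositions generate $\mathcal S_m$, we are done. $\square$

In $\mathcal P_n$, right multiplication by $\bar e_i$ detaches $i'$ from its block and makes it a singleton. Right multiplication by $\bar t_{ij}$ merges the blocks of $i'$ and $j'$, and right multiplication by a permutation relabels the lower row. Left multiplication acts similarly on the upper row.

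Relations (R1)–(R8) and (S) are immediate from these rules. For example, both $\bar e_i\bar t_{ij}\bar e_j$ and $\bar e_i(i\,j)$ have the blocks $\{i\}$, $\{j,i'\}$, $\{j'\}$, and $\{k,k'\}$ for $k\ne i,j$. So Lemma 2 gives the homomorphism $\phi_n:M_n\to\mathcal P_n$. We write $\bar w=\phi_n(w)$.

**Lemma 3.** *The image of $\phi_n$ is $\mathcal P_n\setminus\mathcal S_n$.*

*Proof.* The generators map into this ideal. Conversely, a singular partition $\alpha$ has $r<n$ blocks that meet both rows. Choose points $a_s$ and $b_s'$ in the $s$-th such block, and choose $\pi\in\mathcal S_n$ with $a_s\pi=b_s$ for all $s$. Put

$$\gamma=\Big(\prod_{i\notin\{a_1,\dots,a_r\}}\bar e_i\Big)\pi .$$

The product is nonempty, so $\gamma$ lies in the image by Lemma 2. The blocks of $\gamma$ are the pairs $\{a_s,b_s'\}$ and singletons. Multiplying on the left and right by suitable elements $\bar t_{ij}$ merges them into the blocks of $\alpha$. $\square$

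## 3. Proof of Theorem A

It remains to show that $\phi_n$ is injective. Let $n\ge2$, and put $C=e_nM_ne_n$. This is a monoid with identity $e_n$.

### Reduction to the corner

**Lemma 4.** *If $\phi_n$ is injective on $C$, then it is injective on $M_n$.*

*Proof.* Suppose $\bar u=\bar v$. Every generator has the form $pe_nq$ with $p,q\in M_n$, because $e_i=z_{in}e_nz_{ni}$ and $t_{ij}=t_{ij}e_it_{ij}$. Given generators $x=pe_nq$ and $y=p'e_nq'$, the elements $e_nqup'e_n$ and $e_nqvp'e_n$ of $C$ have the same image, so they are equal. Multiplying by $p$ on the left and $q'$ on the right gives

$$xuy=xvy\qquad\text{for all generators }x,y.\tag{5}$$

Now let $x,y$ be the first and last letters of a word for $u$, and let $x',y'$ be those of a word for $v$. The generators are idempotent, so (5) gives

$$u=xuy=xvy,\qquad v=x'vy'=x'uy'.$$

By (R2), (R4) and (R6), two generators commute unless they form a pair $\{e_i,t_{ij}\}$. The letters $x,x'$ cannot form such a pair. Otherwise the partition $\bar u=\bar v$ would have $\{i\}$ as a block, and would also have $i$ and $j$ in the same block. So $xx'=x'x$. The same argument on the lower row gives $yy'=y'y$. Therefore

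$$u=xvy=x(x'vy')y=x'(xvy)y'=x'uy'=v.\qquad\square$$

### The structure of the corner

For $1\le i,j\le n$, put

$$\sigma_{ij}=z_{ni}z_{ij}z_{jn}\in C.$$

By (1), $\sigma_{ij}=e_n$ unless $i,j,n$ are distinct. When they are distinct, one can think of $\sigma_{ij}$ as exchanging the strings at $i$ and $j$ by way of the empty position $n$. Also by (1), products telescope:

$$\sigma_{i_0i_1}\sigma_{i_1i_2}\cdots\sigma_{i_{r-1}i_r}=z_{ni_0}\,(z_{i_0i_1}z_{i_1i_2}\cdots z_{i_{r-1}i_r})\,z_{i_rn}.\tag{6}$$

**Lemma 5.** *The monoid $C$ is generated by the elements $xe_n$, where $x$ is a generator avoiding $n$, and the elements $\sigma_{ij}$, where $i,j<n$ are distinct.*

*Proof.* Let $A_i$ be the set of possibly empty products of generators avoiding $i$. These commute with $e_i$, and (3) gives $z_{ij}A_j\subseteq A_iz_{ij}$. We claim that

$$e_i\tau e_j\in A_iz_{ij}$$

for all $i,j$ and every possibly empty product $\tau$ of generators $t_{kl}$.

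For distinct $i,k,l$ we have $t_{ik}t_{il}=t_{kl}t_{ik}$, by (R4) and (R5). Together with (R3) and (R4), this lets us write $\tau$ so that at most one factor has the subscript $i$. The other factors can be moved to the left of $e_i$. So we may assume that $\tau$ is empty or is some $t_{ik}$.

If $j=i$, then $e_i\tau e_j=z_{ii}$ by (R1) or (R8). If $\tau=t_{ij}$, then $e_i\tau e_j=z_{ij}$. In the remaining cases $j\ne i$ and $\tau\in A_j$, so (2) gives

$$e_i\tau e_j=e_ie_j\tau=e_jz_{ij}\tau\in A_iz_{ij}.$$

This proves the claim.

By (R1), every $w\in C$ can be written as

$$w=(e_{i_0}\tau_1e_{i_1})(e_{i_1}\tau_2e_{i_2})\cdots(e_{i_{r-1}}\tau_re_{i_r}),\qquad i_0=i_r=n,$$

with each $\tau_s$ as in the claim. Apply the claim to each bracket, and use $z_{ij}A_j\subseteq A_iz_{ij}$ repeatedly. For some $a\in A_n$ we obtain

$$w=a\,z_{i_0i_1}\cdots z_{i_{r-1}i_r}=(ae_n)\,\sigma_{i_0i_1}\cdots\sigma_{i_{r-1}i_r},$$

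where the second equality is (6). Finally, $ae_n$ is either $e_n$ or a product of elements $xe_n$ with $x$ avoiding $n$. $\square$

**Lemma 6.** *The assignment $(i\,j)\mapsto\sigma_{ij}$ extends to a monoid homomorphism $\mathcal S_{n-1}\to C$. With the elements $xe_n$, for generators $x$ avoiding $n$, it forms an $(n-1)$-system in $C$.*

*Proof.* In this proof, $i,j,k,l$ denote distinct indices less than $n$. By (6) and (1), $\sigma_{ij}\sigma_{ji}=e_n$. By (6), the instances of (R9) and (R10) that begin with $e_n$ say that $\sigma_{ij}=\sigma_{ji}$ and $\sigma_{ij}\sigma_{jl}=\sigma_{li}\sigma_{ij}$. Hence

$$\sigma_{ij}=\sigma_{ji},\qquad \sigma_{ij}^2=e_n,\qquad\sigma_{ij}\sigma_{jl}\sigma_{ij}=\sigma_{il}.\tag{7}$$

It follows that $\sigma_{ij}\sigma_{jl}\sigma_{ij}=\sigma_{il}=\sigma_{jl}\sigma_{ij}\sigma_{jl}$. Moreover, conjugating $\sigma_{kl}=\sigma_{kj}\sigma_{jl}\sigma_{kj}$ by $\sigma_{ij}$ gives $\sigma_{ki}\sigma_{il}\sigma_{ki}=\sigma_{kl}$, so $\sigma_{ij}$ and $\sigma_{kl}$ commute.

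Thus the elements $\sigma_{i,i+1}$ satisfy Moore's relations, and define a homomorphism $\mathcal S_{n-1}\to C$. It sends each $(i\,j)$ to $\sigma_{ij}$, by (7) and induction on $|i-j|$.

The elements $xe_n$ satisfy (R1)–(R8), because $e_n$ is an idempotent commuting with every $x$ that avoids $n$. For such $x$, three applications of (3) give

$$\sigma_{ij}\,x=x^{(j\,n)(i\,j)(n\,i)}\sigma_{ij}=x^{(i\,j)}\sigma_{ij}.$$

This proves the first equation of (S) for transpositions, and hence for all permutations. The second equation follows from (2) and (3):

$$(e_ie_n)\sigma_{ij}=e_iz_{ni}z_{ij}z_{jn}=e_nz_{ij}z_{jn}=z_{ij}e_nz_{jn}=z_{ij}e_n.\qquad\square$$

### The induction

The semigroup $M_1$ has one element, so $\phi_1$ is injective. Let $n\ge2$, and assume that $\phi_{n-1}$ is injective.

Lemmas 6 and 2 give a map

$$\theta:\mathcal S_{n-1}\sqcup M_{n-1}\to C,\qquad (i\,j)\mapsto\sigma_{ij},\quad x\mapsto xe_n,$$

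which is a homomorphism on each part and whose image is a submonoid of $C$. By Lemma 5, $\theta$ is onto.

For $\alpha\in\mathcal P_{n-1}$, let $\alpha^+\in\mathcal P_n$ be obtained by adding the singleton blocks $\{n\}$ and $\{n'\}$. The map $\alpha\mapsto\alpha^+$ is an injective semigroup homomorphism, and $1^+=\bar e_n$. Clearly $\phi_n(xe_n)=\phi_{n-1}(x)^+$ for each generator $x$ of $M_{n-1}$. By (4) in $\mathcal P_n$, also $\phi_n(\sigma_{ij})=\bar e_n(i\,j)=(i\,j)^+$. Therefore

$$\phi_n(\theta(\pi))=\pi^+\quad(\pi\in\mathcal S_{n-1}),\qquad\phi_n(\theta(w))=\phi_{n-1}(w)^+\quad(w\in M_{n-1}).$$

Since $\phi_{n-1}$ is injective and its image contains no permutation, $\phi_n\circ\theta$ is injective. Since $\theta$ is onto, $\phi_n$ is injective on $C$. By Lemma 4, it is injective on $M_n$. With Lemma 3, this proves Theorem A. $\blacksquare$

## 4. Proof of Theorem B

Relations (R11)–(R21) hold in $\mathcal P_n$, as one reads off from the multiplication rules in Section 2. So $\Phi$ is a well-defined homomorphism. We construct an $n$-system in $N_n$.

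Moore's theorem gives a homomorphism $\mathcal S_n\to N_n$. The stabiliser of $1$ is generated by $s_2,\dots,s_{n-1}$, so it commutes with $e$ by (R16). The stabiliser of the set $\{1,2\}$ is generated by $s_1,s_3,\dots,s_{n-1}$, so it commutes with $t$ by (R15) and (R17). Hence the formulas

$$e_{1\pi}=\pi^{-1}e\pi,\qquad t_{1\pi,2\pi}=\pi^{-1}t\pi\qquad(\pi\in\mathcal S_n)$$

give well-defined elements $e_i$ and $t_{ij}=t_{ji}$ of $N_n$. They satisfy $x\pi=\pi x^\pi$, and (R15) gives $t_{ij}(i\,j)=t_{ij}=(i\,j)t_{ij}$.

We have $s_1es_1=e_2$, $s_2s_1es_1s_2=e_3$, $s_2ts_2=t_{13}$ and $s_2s_3s_1s_2=(1\,3)(2\,4)$. So conjugating the defining relations of $N_n$ gives all instances of the following relations.

| Relation | Obtained by conjugating | Source |
|---|---|---|
| (R1), (R8) | $e_1^2=e_1=e_1t_{12}e_1$ | (R14) |
| (R3), (R7) | $t_{12}^2=t_{12}=t_{12}e_1t_{12}$ | (R15) |
| (R2) | $e_2e_1=e_1e_2$ | (R18) |
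| (R4), nontrivial cases | $t_{12}t_{13}=t_{13}t_{12}$ and $t_{12}t_{34}=t_{34}t_{12}$ | (R19), (R20) |
| (R6) | $t_{12}e_3=e_3t_{12}$ | (R21) |

Relation (R5) and the second equation of (S) now follow:

$$t_{ij}t_{jk}=t_{ij}(j\,k)t_{jk}=(j\,k)t_{ik}t_{jk}=(j\,k)t_{jk}t_{ik}=t_{jk}t_{ki},$$

$$e_it_{ij}e_j=e_it_{ij}(i\,j)e_j=e_it_{ij}e_i(i\,j)=e_i(i\,j).$$

So we have an $n$-system. By Lemma 2, the image of the resulting map $\psi:\mathcal S_n\sqcup M_n\to N_n$ is a submonoid. It contains $e$, $t$ and every $s_i$, so $\psi$ is onto.

The composite $\Phi\circ\psi$ is the identity on $\mathcal S_n$ and equals $\phi_n$ on $M_n$. By Theorem A, it is a bijection onto $\mathcal P_n$. Since $\psi$ is onto, $\Phi$ is a bijection. $\blacksquare$
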